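\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ren}{Ren}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
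\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Underdamped Langevin Dynamics Beyond Nesterov's Rate:\\ Cubic Convergence and Optimal Friction for Log-Concave Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For underdamped Langevin dynamics with friction $3/t$ and a log-concave target $\pi$, Borkowski and N\"usken proved that the KL divergence of the position decays like $t^{-2}$, the rate of Nesterov's ODE. We show that, under the same assumptions,
\[
\KL\bigl(\Law(Q_t,P_t)\,\|\,\pi\otimes\mathcal N(0,I_d)\bigr)=O(t^{-3}),
\]
and that the exponent $3$ is optimal. Their regularity assumptions can be replaced by two moment conditions on the initial law, both of sharp order. From a point at root-mean-square distance $R$ from $\pi$, the worst-case error is of order $\min\{R^2/t^2,R^3/t^3\}$, in KL and in every R\'enyi divergence of finite order above one, with constants free of the dimension and of the target. Friction $r/t$ gives the rate $t^{-r}$. Finally, we optimise over all friction schedules: if $\ell^2$ is the Poincar\'e constant, the minimax time to reach accuracy $\eps$ is of order $\sqrt{\ell R}+\ell\ln(1/\eps)$.
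\end{abstract}

\section{Introduction}

Let $V\in C^1(\R^d)$ be convex, normalised so that $\pi(\dd q)=e^{-V(q)}\dd q$ is a probability measure. We study the underdamped Langevin dynamics
\begin{equation}\label{eq:UL}
\dd Q_t=P_t\dd t,\qquad \dd P_t=-\nabla V(Q_t)\dd t-\gamma_tP_t\dd t+\sqrt{2\gamma_t}\dd W_t ,
\end{equation}
which preserves $\Pi=\pi\otimes\mathcal N(0,I_d)$ for any choice of the friction $\gamma_t$. Write $\mu_t=\Law(Q_t,P_t)$ and $\rho_t=\Law(Q_t)$. Borkowski and N\"usken \cite[Theorem 1.2]{BN} showed that for $\gamma_t=3/t$, under regularity assumptions on the solution,
\begin{equation}\label{eq:BN}
\KL(\rho_t\|\pi)\le\frac{\tau^2}{t^2}\KL(\mu_\tau\|\Pi_\tau),\qquad t\ge\tau>0,
\end{equation}
where $\Pi_\tau$ is a velocity-shifted version of $\Pi$. This paper determines the true rate.

Every log-concave $\pi$ satisfies a Poincar\'e inequality $\Var_\pi(\phi)\le\ell^2\int|\nabla\phi|^2\dd\pi$, and we fix such an $\ell$. For $m\ge2$ and $f=\dd\mu_\tau/\dd\Pi$, we measure the initial error by the length
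\[
\D_m=\Wa_m(\rho_\tau,\pi)+\tau\KL(\mu_\tau\|\Pi)^{1/2}+\tau\Bigl(\int(\ln f-1)_+^{m/2}\dd\mu_\tau\Bigr)^{1/m}.
\]
It vanishes at equilibrium, and $\D_2^2$ is comparable to $\Wa_2^2(\rho_\tau,\pi)+\tau^2\KL(\mu_\tau\|\Pi)$.

\begin{theorem}[Cubic convergence in the convex case]\label{thm:main}
Let $\gamma_t=3/t$ and $\tau>0$. There is a universal constant $C$ such that
\begin{equation}\label{eq:cubic}
\KL(\mu_t\|\Pi)\le C\,\frac{\D_3^2\,(\D_3+\tau+\ell)}{t^3},\qquad t\ge\tau .
\end{equation}
More generally, let $\gamma_t=r/t$ with $r>0$, put $n=\max\{3,r\}$, and let $2\le m\le n$. Then
\begin{equation}\label{eq:general}
\KL(\mu_t\|\Pi)\le C_{r,m}\,\frac{\D_m^2\,(\D_m+\tau+\ell)^{m-2}}{\tau^m}\Bigl(\frac\tau t\Bigr)^{rm/n},\qquad t\ge\tau .
\end{equation}
If $m<n$ and $\D_m<\infty$, the left-hand side is $o(t^{-rm/n})$.
\end{theorem}

The choice $m=n$ gives the rate $t^{-r}$ for every $r>0$. For $r=3$, finite entropy and a finite second moment already give $o(t^{-2})$. The assumptions behind \eqref{eq:BN} give more.

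\begin{corollary}\label{cor:BN}
Under the hypotheses of \cite[Theorem 1.2]{BN} one has $\D_3<\infty$, and hence $\KL(\mu_t\|\Pi)=O(t^{-3})$.
\end{corollary}

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $d=1$ and $\tau=1$.
\begin{enumerate}
\item[(i)] If $\gamma_t=r/t$, $\pi=\mathcal N(0,1)$ and $\mu_1=\mathcal N((1,0),I_2)$, then $\limsup_{t\to\infty}t^r\KL(\rho_t\|\pi)>0$.
\item[(ii)] Let $\gamma_t=3/t$, $V(q)=\sqrt{1+q^2}+\mathrm{const}$ and $2\le m<m'\le3$. There is an initial law with $\D_m<\infty$ and $\limsup_{t\to\infty}t^{m'}\KL(\rho_t\|\pi)=\infty$. It can be chosen so that only the first, or only the third, term of $\D_3$ is infinite.
\end{enumerate}
\end{proposition}

Next we start at time $0$ from a point $Q_0=x$, with $P_0\sim\mathcal N(0,I_d)$. We call this a \emph{cold start}; see \eqref{eq:cold} for its meaning when $\gamma$ is singular at $0$. We write $\Ren_\alpha$ for the R\'enyi divergence of order $\alpha$.

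\begin{theorem}[Worst-case error from a cold start]\label{thm:cold}
Let $\gamma_t=r/t$ with $r\ge3$, and let $R^2=\int|q-x|^2\pi(\dd q)$. For all $\alpha\in[1,\infty)$ and $t>0$,
\begin{equation}\label{eq:cold1}
\Ren_\alpha(\rho_t\|\pi)\le\frac{(r-1)\alpha R^2}{t^2},\qquad
\Ren_\alpha(\mu_t\|\Pi)\le\frac{2(r-1)\alpha R^2}{t^2},
\end{equation}
and
\begin{equation}\label{eq:cold2}
\Ren_\alpha(\mu_t\|\Pi)\le C_{r,\alpha}\min\bigl\{(R/t)^2,(R/t)^r\bigr\}.
\end{equation}
Conversely, for all $R,t>0$ there are a one-dimensional Gaussian $\pi$ and a point $x$, with this value of $R$, for which $\KL(\rho_t\|\pi)\ge c_r\min\{(R/t)^2,(R/t)^r\}$.
\end{theorem}

For $r=3$ and $\alpha=1$, the first bound is $2R^2/t^2$, as in \cite[Corollary 1.5]{BN}. By \eqref{eq:cold2}, this stops being the right order as soon as it falls below a constant.

The friction $r/t$ uses no knowledge of $\pi$. Suppose now that bounds $0<\ell\le R$ are known, and set
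\[
\mathfrak E(t)=\inf_\gamma\ \sup_{d,V,x}\ \KL(\rho_t\|\pi).
\]
The infimum is over all deterministic friction schedules (Section \ref{sec:prelim}). The supremum is over all cold starts with $\int|q-x|^2\pi(\dd q)\le R^2$ and Poincar\'e constant at most $\ell^2$.

\begin{theorem}[Optimal friction in the convex case]\label{thm:opt}
There are universal constants $c,C>0$ such that
\begin{align}
cR^2/t^2&\le\mathfrak E(t)\le2R^2/t^2&&\text{for }0<t\le c\sqrt{\ell R},\label{eq:opt1}\\
e^{-Ct/\ell}&\le\mathfrak E(t)\le e^{-ct/\ell}&&\text{for }t\ge C\sqrt{\ell R}.\label{eq:opt2}
\end{align}
A single schedule, depending only on $\ell$ and $R$, attains both upper bounds, the second one even for $\chi^2(\mu_t\|\Pi)$. For $\eps\le c$, the minimax time to reach $\KL\le\eps$ is of order $\sqrt{\ell R}+\ell\ln(1/\eps)$.
\end{theorem}

In terms of the time to reach accuracy $\eps$, the $t^{-2}$ rate gives $R\eps^{-1/2}$. The same dynamics in fact needs only $O(R\eps^{-1/3})$, and tuned friction needs $O(\sqrt{\ell R}+\ell\ln(1/\eps))$.

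\begin{remark}[Scope]
We have not optimised the unspecified constants, and we claim sharpness of the moment conditions only for $r=3$. The strongly convex estimate \cite[Theorem 1.1]{BN} is not treated here.
\end{remark}

\textbf{Outline.} Section \ref{sec:prelim} fixes the setting. Section \ref{sec:nesterov} proves the upper bounds for friction $r/t$. Section \ref{sec:optimal} constructs the optimal schedule and proves all lower bounds. The Appendix contains the proofs of three lemmas.

\medskip
\textbf{Notation.} We write $Z_t=(Q_t,P_t)$, and $\nu^Q$ for the position marginal of a measure $\nu$ on $\R^{2d}$. The norm of $L^\beta(\Pi)$ is $\|\cdot\|_\beta$, and $\langle\cdot,\cdot\rangle_\Pi$ is the inner product of $L^2(\Pi)$. We set $\Ren_\alpha(g\Pi\|\Pi)=\frac{\alpha}{\alpha-1}\ln\|g\|_\alpha$ and $\Ren_1=\KL$. The Wasserstein distance of order $m$ is $\Wa_m$. Constants $c,C$ may change from line to line, and depend at most on $r$, $m$ and $\alpha$.

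\subsection{Connection to convex optimisation on $\R^d$}

Without noise, \eqref{eq:UL} with $\gamma_t=r/t$ is Nesterov's ODE. Its objective gap is $O(t^{-2})$ for $r\ge3$ \cite{SBC} and $O(t^{-2r/3})$ for $r\le3$ \cite{ACR}. For $r=3$ and $V=|q|^\kappa$ with $1<\kappa\le2$, the exact exponent is $6\kappa/(\kappa+2)$ \cite{ADR}, which tends to $2$ as $\kappa\downarrow1$. So no exponent above $2$ holds for the ODE on all confining convex potentials. By Theorem \ref{thm:main}, the analogy between sampling and optimisation breaks down at this point: with noise, every log-concave target is approached at least at the rate $t^{-3}$ of a quadratic potential.

\subsection{Heuristics for the two regimes}

Far from equilibrium the dynamics behaves like the ODE, and the error is $R^2/t^2$. Near equilibrium the KL divergence behaves like a squared $L^2$ norm, and the problem is a linear one. Once the friction is small, an oscillating mode of the Hamiltonian flow has half of its squared norm in the part that is odd in $p$. That part of the squared norm is damped at rate at least $2\gamma_t$. This suggests the decay $\exp(-\int\gamma_t\dd t)=t^{-r}$.

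\paragraph{Proof roadmap.} Proposition \ref{prop:harnack} is a Harnack inequality, which takes a cold start into $L^2(\Pi)$ by time $R$. It comes from a Lyapunov function that remains valid when an adversary perturbs the noise and pays the Girsanov cost. The weight $t^2/4$ of \cite{BN} is replaced there by the bounded weight $t^2/(t^2+\lambda^2)$. Proposition \ref{prop:L2} proves the $L^2$ decay $t^{-r}$ with no loss in the exponent. A general initial law is then cut into pieces, each of which passes from the first regime to the second at its own time.

\subsection{Related work}

\paragraph{Entropy methods.} The closest result is \eqref{eq:BN}. Lu \cite{Lu} introduced the time derivative of $\Wa_2^2(\rho_t,\pi)$ as a corrector for the entropy; see \cite{Mon} for displacement-convex free energies. Li and Lu proved hypercontractivity \cite{LL1} and a comparison inequality along controlled paths \cite{LL2}. Our Lemma \ref{lem:comparison} is a case of their inequality, and the forward--backward interpolation to which we apply it is taken from \cite{LL1}. The decay results of \cite{Lu,LL1,LL2}, and the R\'enyi bounds of \cite{LuLuo}, use constant friction and a log-Sobolev or Talagrand inequality. A general log-concave measure satisfies neither inequality. For such targets, a mixing time of order $\eps^{-1/2}$ is also known for randomised Hamiltonian Monte Carlo \cite{MSWW}. Dimension-free Harnack inequalities go back to Wang \cite{Wang}. The kinetic versions obtained by coupling, such as \cite{ACZ}, require a bounded Hessian.

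\paragraph{$L^2$ methods.} Constant friction of order $1/\ell$ gives $L^2$ decay at a rate of order $1/\ell$, provided the initial $\chi^2$ divergence is finite \cite{CLW,FLL}. An unspecified constant in such a rate would become an unspecified exponent under friction $r/t$, so we need a different argument. It combines time averaging, as in \cite{AAMN}, the test function of \cite{DMS}, and the velocity-flip symmetry, whose spectral use appears in \cite{HHS}.

\paragraph{Restarts.} Restarting an accelerated method is a standard device in optimisation \cite{OC}. Halving a R\'enyi divergence in stages is also used in \cite{LuLuo}, under a log-Sobolev inequality.

\section{Assumptions and preliminaries}\label{sec:prelim}

Our only assumption on $V$ is that it is convex and $C^1$, with $\int e^{-V}=1$. It then grows at least linearly, so $\pi$ has all moments. By \cite{KLS,Bob}, the optimal Poincar\'e constant satisfies
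\begin{equation}\label{eq:KLS}
\ell^2\le C\int|q-x|^2\pi(\dd q)\qquad\text{for every }x\in\R^d .
\end{equation}

\paragraph{Solutions.} A \emph{friction schedule} is a piecewise continuous, locally bounded function $\gamma:(0,\infty)\to(0,\infty)$ such that $1/\gamma$ is bounded on bounded intervals. With $\Gamma_{s,t}=\int_s^t\gamma_u\dd u$ and $e^{-\infty}=0$, the cold start is the solution of
\begin{equation}\label{eq:cold}
Q_t=x+\int_0^tP_s\dd s,\qquad
P_t=e^{-\Gamma_{0,t}}P_0+\int_0^te^{-\Gamma_{s,t}}\bigl(-\nabla V(Q_s)\dd s+\sqrt{2\gamma_s}\dd W_s\bigr).
\end{equation}
For \eqref{eq:UL} and \eqref{eq:cold}, Girsanov's theorem gives weak existence and uniqueness until $Q$ leaves a ball. There is no explosion, since $V(Q_t)+|P_t|^2/2$ has drift at most $\gamma_td$. We put $\Ss_{s,t}h(z)=\E[h(Z_t)\mid Z_s=z]$. Its adjoint $\Ss^*_{s,t}$ in $L^2(\Pi)$ propagates densities relative to $\Pi$. Both operators are contractions on every $L^\beta(\Pi)$.

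Let $\Hs$ be the set of $h\in C_b^\infty(\R^{2d})$ with $\inf h>0$. We use the following duality. If a finite measure $\nu$ satisfies $\int h\dd\nu\le M\|h\|_\beta$ for all $h\in\Hs$, then it has a density with $\|\dd\nu/\dd\Pi\|_{\beta/(\beta-1)}\le M$.

\paragraph{Regular potentials.} Call $V$ \emph{regular} if it is smooth and all its derivatives of order at least two are bounded. Let $V$ be regular and $\gamma_t=r/t$. On compact subintervals of $(0,\infty)$, the derivatives of the stochastic flow are bounded by deterministic constants. Hence $\Ss_{s,t}$ preserves $C_b^\infty$ and $\Hs$. So does $\Ss^*_{s,t}$, which is a transition operator of the same type up to the flip $\Theta h(q,p)=h(q,-p)$. Put
\[
\As=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad \Ns=\nabla_p^*\nabla_p=-\Delta_p+p\cdot\nabla_p .
\]
Then $\As$ is antisymmetric in $L^2(\Pi)$, $\Theta\As=-\As\Theta$ and $\Theta\Ns=\Ns\Theta$. The functions $f_t=\Ss^*_{\tau,t}f$ and $h_t=\Ss_{t,T}h$ solve
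\begin{equation}\label{eq:kolm}
\partial_tf_t=-\As f_t-\gamma_t\Ns f_t,\qquad \partial_th_t=-\As h_t+\gamma_t\Ns h_t .
\end{equation}

The next two lemmas are proved in Appendix \ref{app:aux}.

\begin{lemma}[Approximation]\label{lem:approx}
The measure $\pi^\eps=\pi*\mathcal N(0,\eps I_d)$ has a regular convex potential, and Poincar\'e constant at most $\ell^2+\eps$. For bounded continuous $h$, we have $\Ss^\eps_{s,t}h\to\Ss_{s,t}h$ locally uniformly as $\eps\to0$. The cold-start laws converge in total variation.
\end{lemma}

\begin{lemma}[Transport of bounded densities]\label{lem:transport}
If a probability measure $\eta$ satisfies $\eta\le e^y\pi$, then $\Wa_2(\eta,\pi)\le2\ell(1+y)$.
\end{lemma}

\section{Nesterov friction for log-concave sampling}\label{sec:nesterov}

In this section $\gamma_t=r/t$, and
\[
k=\min\{2,2r/3\}=2r/n,\qquad \delta=r-\tfrac32k\ge0 .
\]
Note that $\delta(2-k)=0$.

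\subsection{An accelerated Harnack inequality}

\begin{proposition}\label{prop:harnack}
Let $0<\tau<T$, $\beta>1$ and $h\in\Hs$. Let $\nu$ and $\eta$ be probability measures on $\R^{2d}$ and $\R^d$ with finite second moments, and suppose that $H=\KL(\nu\|\Pi)$ and $E=\KL(\eta\|\pi)$ are finite. Put $w=\Wa_2(\nu^Q,\eta)$ and
\[
\mathcal B=H+\frac{k\sqrt{2H}\,w}{\tau}+\frac{k(1+r-k)w^2}{2\tau^2}.
\]
Then
\begin{equation}\label{eq:harnack}
\int\ln\Ss_{\tau,T}h\dd\nu\le\ln\|h\|_\beta+\frac E\beta+\frac{2}{\beta-1}\Bigl(\frac\tau T\Bigr)^k\Bigl(\mathcal B+\frac{kw^2}{T^2-\tau^2}\Bigr).
\end{equation}
If $h$ depends only on $q$, the last term can be replaced by $(\beta-1)^{-1}(\tau/T)^k\mathcal B$.
\end{proposition}

We first set up the interpolation used in the proof. Let $V$ be regular and $\nu=g\Pi$ with $g\in\Hs$. Put $h_t=\Ss_{t,T}h$, $f_t=\Ss^*_{\tau,t}(g/h_\tau)$, $g_t=f_th_t$ and $\nu_t=g_t\Pi$. Then the $\nu_t$ are probability measures, and $\nu_\tau=\nu$. With $\zeta_t=\nabla_p\ln g_t$ and $u_t=\nabla_p\ln h_t$, equations \eqref{eq:kolm} give
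\begin{equation}\label{eq:controlled}
\partial_tg_t=-\As g_t-\gamma_t\nabla_p^*\bigl(g_t(\zeta_t-2u_t)\bigr).
\end{equation}
Let $B_t$ be the Brenier map from $\nu_t^Q$ to $\eta$, and define
\[
\xi_t(q)=q-B_t(q),\qquad H_t=\KL(\nu_t\|\Pi),\qquad U_t=\KL(\nu^Q_t\|\pi),\qquad D_t=\tfrac12\Wa_2^2(\nu_t^Q,\eta).
\]
The following lemma is due to Li and Lu \cite{LL2}. Appendix \ref{app:comparison} gives a short proof in the present smooth setting.

\begin{lemma}\label{lem:comparison}
The function $D$ is Lipschitz. For almost every $t$, we have $\dot D=\int\zeta\cdot\xi\dd\nu_t$ and $\dot D^2\le4D(H_t-U_t)$. In the sense of distributions,
\[
\ddot D+\gamma\dot D+H_t-E\le\int\Bigl(\tfrac32|\zeta|^2+2\gamma\,u\cdot\xi\Bigr)\dd\nu_t .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
\emph{Reduction.} Convolve $\pi$, $\eta$ and the position variable of $\nu$ with $\mathcal N(0,\eps I_d)$. This does not increase $H$, $E$ or $w$. By Lemma \ref{lem:approx}, we may therefore assume that $V$ is regular. By truncating and mollifying $\dd\nu/\dd\Pi$, adding a small constant and normalising, we can approximate $\nu$ in $\Wa_2$, with convergence of $H$, by measures with densities in $\Hs$. So we may work with the interpolation above.

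\emph{The cost.} Let $c_t=\gamma_t\int|u_t|^2\dd\nu_t$ and $\mathcal C_t=\int_\tau^tc_s\dd s$. Integration by parts in \eqref{eq:kolm} and \eqref{eq:controlled} gives
\begin{equation}\label{eq:Hdot}
\dot H_t=\gamma\int\bigl(2u\cdot\zeta-|\zeta|^2\bigr)\dd\nu_t\le c_t,\qquad
\frac{\dd}{\dd t}\int\ln h_t\dd\nu_t=c_t .
\end{equation}
The second identity and the variational formula for the entropy yield
\begin{equation}\label{eq:dual}
\int\ln\Ss_{\tau,T}h\dd\nu=\int\ln h\dd\nu_T-\mathcal C_T\le\ln\|h\|_\beta+\frac{H_T}\beta-\mathcal C_T .
\end{equation}
If $h$ depends only on $q$, this holds with $U_T$ in place of $H_T$.

\emph{The Lyapunov function.} For a parameter $\lambda>0$, set
\[
a=\frac{t^k}{t^k+\lambda^k},\qquad \kappa=\frac{\dot a}t\Bigl(1+\delta+\frac k2(1-2a)\Bigr),\qquad
\mathcal L=a(H_t-E)+\dot a\dot D+\kappa D .
\]
We use \eqref{eq:Hdot}, Lemma \ref{lem:comparison}, and the inequality $2u\cdot(a\zeta+\dot a\xi)\le|u|^2+|a\zeta+\dot a\xi|^2$. They give, in the sense of distributions,
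\[
\dot{\mathcal L}\le c_t+\int\bigl(b_1|\zeta|^2+b_2\,\zeta\cdot\xi+b_3|\xi|^2\bigr)\dd\nu_t .
\]
Since $\dot a=ka(1-a)/t$ and $\ddot a=\dot a\,(k(1-2a)-1)/t$, the coefficients are
\begin{align*}
b_1&=\tfrac32\dot a-\gamma a(1-a)=-\frac{\delta\dot a}k,\\
b_2&=\ddot a+\kappa-\gamma\dot a(1-2a)=\frac{2\delta a\dot a}t,\\
b_3&=\tfrac12\dot\kappa+\gamma\dot a^2=-\frac{\dot a}{t^2}\Bigl(\delta ka^2+\frac{4-k^2}4+\frac{\delta(2-k)}2\Bigr).
\end{align*}
The integrand therefore equals
\[
-\frac{\delta\dot a}k\Bigl|\zeta-\frac{ka}t\xi\Bigr|^2-\frac{(4-k^2)\dot a}{4t^2}|\xi|^2\le0 .
\]
At time $\tau$ we have $a\le(\tau/\lambda)^k$, $\dot a\le ka/\tau$ and $\kappa\le(1+r-k)\dot a/\tau$. With the bound on $\dot D^2$, this gives $\mathcal L_{\tau+}\le(\tau/\lambda)^k\mathcal B$. Hence
\begin{equation}\label{eq:Lyap}
\mathcal L_t\le(\tau/\lambda)^k\mathcal B+\mathcal C_t\qquad\text{for almost every }t\in[\tau,T].
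\end{equation}

\emph{The position marginal.} As $k\le2$, we have $\kappa\ge\dot a^2/a$. The bound on $\dot D^2$ then shows that $\mathcal L_t\ge a(U_t-E)$. Choose $\lambda^k=(\beta-1)T^k$, so that $a_T=1/\beta$, and let $t\to T$ in \eqref{eq:Lyap}. Together with \eqref{eq:dual}, this proves the last assertion.

\emph{The joint law.} By \eqref{eq:Hdot}, $H_T\le H_t+\mathcal C_T-\mathcal C_t$. Since $a\le1$ and $\kappa\ge\dot a^2/a$, it follows from \eqref{eq:Lyap} that
\[
a(H_T-E)+\frac{\dot a}a\frac{\dd}{\dd t}(aD)\le(\tau/\lambda)^k\mathcal B+\mathcal C_T .
\]
Multiply by $a/\dot a=\frac tk(1+(t/\lambda)^k)$ and integrate over $[\tau,T]$. Define $\bar T$ by $\bar T^k=\int_\tau^Tt^{k+1}\dd t\big/\int_\tau^Tt\dd t$, and note that $\bar T^k\ge T^k/2$. We obtain
\[
H_T-E\le\Bigl(1+\frac{\lambda^k}{\bar T^k}\Bigr)\Bigl(\frac{\tau^k}{\lambda^k}\mathcal B+\mathcal C_T\Bigr)+\frac{\tau^k}{\bar T^k}\,\frac{kw^2}{T^2-\tau^2}.
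\]
Choose $\lambda^k=(\beta-1)\bar T^k$, divide by $\beta$, and insert the result in \eqref{eq:dual}.
\end{proof}

\subsection{Decay in $L^2$ with the exact exponent}

\begin{proposition}\label{prop:L2}
For $\ell\le s\le t$ and $f\in L^2(\Pi)$ with mean zero,
\[
\|\Ss^*_{s,t}f\|_2^2\le C_r\,(s/t)^r\,\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
The claim is equivalent to $\Var_\Pi(\Ss_{s,t}h)\le C_r(s/t)^r\Var_\Pi(h)$ for $h\in C_b^\infty$. Since $\Ss_{s,t}$ is a contraction, restricting to $s\ge2\ell$ only affects $C_r$. By Lemma \ref{lem:approx}, we may thus assume that $V$ is regular, and by density that $f\in C_b^\infty$.

Write $F^{(j)}$ for the component of a function $F$ of Hermite degree $j$ in $p$. Then $\Ns F^{(j)}=jF^{(j)}$ and $\Theta F^{(j)}=(-1)^jF^{(j)}$. For $f_t=\Ss^*_{s,t}f$, put
\[
e(t)=\|f_t\|_2^2,\qquad i(t)=\|\nabla_pf_t\|_2^2,\qquad b(t)=\langle f_t,\Theta f_t\rangle_\Pi,\qquad y(t)=\|f_t^{(\ge2)}\|_2^2 .
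\]
We have $\dot e=-2\gamma i$. Since $2j\ge1-(-1)^j+4\cdot\mathbf 1_{j\ge2}$, it follows that
\begin{equation}\label{eq:edot}
\frac{\dd}{\dd t}\bigl(t^re(t)\bigr)\le rt^{r-1}\bigl(b(t)-4y(t)\bigr).
\end{equation}
We will show that $b\le4y$ on average, up to summable errors.

\emph{Step 1: a static inequality.} For $F\in C_b^\infty$ with mean zero,
\begin{equation}\label{eq:static}
\langle F,\Theta F\rangle_\Pi\le4\|F^{(\ge2)}\|_2^2+3\ell^2\|(\As F)^{(1)}\|_2^2 .
\end{equation}
To see this, let $\phi\in C_c^\infty(\R^d)$, $\Lambda\phi=\Delta\phi-\nabla V\cdot\nabla\phi$ and $\psi=p\cdot\nabla\phi$. Then
\[
\As\psi=\Lambda\phi+\nabla^2\phi:(p\otimes p-I_d).
\]
The last term has Hermite degree two. By Bochner's identity and convexity, its norm is $\sqrt2\|\nabla^2\phi\|_2\le\sqrt2\|\Lambda\phi\|_2$. The Poincar\'e inequality gives $\|\psi\|_2\le\ell\|\Lambda\phi\|_2$. As $\Lambda$ is essentially self-adjoint on $C_c^\infty$, the functions $\Lambda\phi$ are dense in the mean-zero subspace of $L^2(\pi)$. So the identity $\langle F,\As\psi\rangle_\Pi=-\langle\As F,\psi\rangle_\Pi$ yields
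\[
\|F^{(0)}\|_2\le\sqrt2\|F^{(2)}\|_2+\ell\|(\As F)^{(1)}\|_2 .
\]
Now use $(\sqrt2x+z)^2\le3x^2+3z^2$ and $\langle F,\Theta F\rangle_\Pi\le\|F^{(0)}\|_2^2+\|F^{(\ge2)}\|_2^2$.

\emph{Step 2: the flip symmetry.} Fix $0<L\le s$. Suppose that $u\pm\sigma\in[s,2s]$ and $0\le2\sigma\le L$. Because $\As$ is antisymmetric and anticommutes with $\Theta$, the transport terms cancel in
\[
\frac{\dd}{\dd\sigma}\langle f_{u+\sigma},\Theta f_{u-\sigma}\rangle_\Pi=(\gamma_{u-\sigma}-\gamma_{u+\sigma})\langle\Ns f_{u+\sigma},\Theta f_{u-\sigma}\rangle_\Pi .
\]
The right-hand side is at most $\frac{rL}{2s^2}\bigl(i(u+\sigma)+i(u-\sigma)\bigr)$ in absolute value. Also $\int_s^{2s}i\le s\,e(s)/r$, because $\dot e=-2\gamma i$. Hence
\begin{equation}\label{eq:flip}
\bigl|\langle f_{u+\sigma},\Theta f_{u-\sigma}\rangle_\Pi-b(u)\bigr|\le\frac L{2s}\,e(s).
\end{equation}

\emph{Step 3: averaging.} For $t\in[s,2s-L]$, let $F=L^{-1}\int_0^Lf_{t+\sigma}\dd\sigma$. By \eqref{eq:kolm},
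\[
\|(\As F)^{(1)}\|_2\le(2/L+r/s)\sqrt{e(s)}\le(2+r)\sqrt{e(s)}/L .
\]
Apply \eqref{eq:static} to $F$. Using \eqref{eq:flip} on the left and Jensen's inequality on the right, we get
\[
\frac1{L^2}\int_0^L\!\!\int_0^Lb\Bigl(t+\frac{\sigma+\sigma'}2\Bigr)\dd\sigma\dd\sigma'
\le\frac4L\int_0^Ly(t+\sigma)\dd\sigma+C\Bigl(\frac Ls+\frac{\ell^2}{L^2}\Bigr)e(s).
\]
Integrate this against $t^{r-1}\dd t$ over $[s,2s-L]$. If $|\varphi|\le e(s)$ on $[s,2s]$ and $\sigma\in[0,L]$, then
\[
\Bigl|\int_s^{2s-L}t^{r-1}\varphi(t+\sigma)\dd t-\int_s^{2s}t^{r-1}\varphi(t)\dd t\Bigr|\le CLs^{r-1}e(s).
\]
This applies to $\varphi=b$ and $\varphi=y$. With \eqref{eq:edot} and the choice $L=\ell^{2/3}s^{1/3}$, we conclude that
\[
(2s)^re(2s)\le\bigl(1+C(\ell/s)^{2/3}\bigr)s^re(s).
\]
The product of these factors along $s,2s,4s,\dots$ is bounded in terms of $r$ alone. Since $e$ is non-increasing, the proposition follows.
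\end{proof}

\subsection{Overall convergence result}

\begin{proof}[Proof of \eqref{eq:cold1} and \eqref{eq:cold2}]
Here $k=2$. First let $V$ be regular. Apply Proposition \ref{prop:harnack} with $T=t$, $\eta=\pi$ and $\nu=\mathcal N(x,\tau I_d)\otimes\mathcal N(0,I_d)$, and let $\tau\to0$. Then $w\to R$ and $\tau^2H\to0$, so $\tau^2\mathcal B\to(r-1)R^2$. Gr\"onwall's lemma, applied to the integral form of the equation, shows that $\Ss_{\tau,t}h(q,p)\to\int h\dd\mu_t$ when $\tau\to0$, $q\to x$ and $p$ stays bounded. Thus
\[
\ln\int h\dd\mu_t\le\ln\|h\|_\beta+\frac{2(r-1)R^2}{(\beta-1)t^2},
\]
and the factor $2$ can be dropped if $h$ depends only on $q$. Lemma \ref{lem:approx} extends this to all $V$. Duality with $\beta=\alpha/(\alpha-1)$ gives \eqref{eq:cold1} for $\alpha>1$, and the case $\alpha=1$ follows by monotonicity in $\alpha$.

For \eqref{eq:cold2} we may assume $\alpha\ge2$. By \eqref{eq:KLS} we can take $\ell\le s:=CR$ with $C\ge1$. For $t\le s$, use \eqref{eq:cold1}. For $t\ge s$, put $f_t=\dd\mu_t/\dd\Pi$, and note that $\|f_s\|_\alpha\le C$ by \eqref{eq:cold1}. The operator $f\mapsto\Ss^*_{s,t}f-\int f\dd\Pi$ has norm at most $C(s/t)^{r/2}$ on $L^2$, and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem,
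\[
\|f_t-1\|_2^2+\|f_t-1\|_\alpha^\alpha\le C(s/t)^r .
\]
Finally, integrate the inequality $f_t^\alpha\le1+\alpha(f_t-1)+C(|f_t-1|^2+|f_t-1|^\alpha)$.
\end{proof}

We turn to Theorem \ref{thm:main}. Rescaling $q$ and $t$ by the same factor leaves the friction $r/t$ unchanged, so we take $\tau=1$. Assume $\D_m<\infty$. Choose $Y\sim\pi$, independent of the future noise, such that $(Q_1,Y)$ is an optimal coupling for $\Wa_m$. Abbreviating $f=f(Z_1)$ inside expectations, put
\[
\Delta=|Q_1-Y|,\qquad J=\Delta^2+(\ln f-1)_+,\qquad J_0=(1+\ell)^2,\qquad \mathcal E=\E\Delta^2+\KL(\mu_1\|\Pi).
\]
Let $\Phi(x)=x\ln x-x+1$. Since $x(\ln x-1)_+\le\Phi(x)$, we have
\begin{equation}\label{eq:J}
\E J\le\mathcal E\le\D_m^2,\qquad \E J^{m/2}\le C\D_m^m .
\end{equation}
By Proposition \ref{prop:harnack}, there is $c_*=c_*(r)\ge1$ such that, for $s\ge2$ and $h\in\Hs$ with $\|h\|_2=1$,
\begin{equation}\label{eq:H}
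\int\ln\Ss_{1,s}h\dd\nu\le\tfrac12\KL(\eta\|\pi)+c_*s^{-k}\bigl(\KL(\nu\|\Pi)+\Wa_2^2(\nu^Q,\eta)\bigr).
\end{equation}
Take $\eta=\pi$ and $h$ proportional to $e^{\varphi/2}$ with $\varphi\in C_b^\infty$. Jensen's inequality and the variational formula for the entropy then show that, if $Z_1\sim\nu$,
\begin{equation}\label{eq:KL2}
\KL(\Law(Z_t)\|\Pi)\le Ct^{-k}\bigl(\KL(\nu\|\Pi)+\Wa_2^2(\nu^Q,\pi)\bigr),\qquad t\ge1 .
\end{equation}
For $t\le2$ this is just the data-processing inequality.

Set $K=129c_*$. For an event $G$ determined by $(Z_1,Y)$, let $f_t^G$ be the density of $\PP(Z_t\in\cdot\,,G)$ relative to $\Pi$. We need one lemma for the pieces far from equilibrium, and one for the piece near it.

\begin{lemma}\label{lem:far}
Suppose that $\PP(G)=\eps>0$ and $J\le M$ on $G$. Put $M^*=M+J_0\ln^2(e/\eps)$. Then, for $t\ge1$,
\[
\KL(\Law(Z_t\mid G)\|\Pi)\le C\min\bigl\{M^*/t^k,\ (M^*/t^k)^{n/2}\bigr\}.
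\]
\end{lemma}

\begin{proof}
For $G'\subset G$ with $\PP(G')=e^{-y}$, let $\nu=\Law(Z_1\mid G')$ and $\eta'=\Law(Y\mid G')$. Then $\eta'\le e^y\pi$, $\KL(\nu\|\Pi)\le y+1+M$ and $\Wa_2^2(\nu^Q,\eta')\le M$. By Lemma \ref{lem:transport},
\begin{equation}\label{eq:piece}
\KL(\nu\|\Pi)+\Wa_2^2(\nu^Q,\pi)\le8\bigl(M+J_0(1+y)^2\bigr).
\end{equation}
With $G'=G$, \eqref{eq:KL2} gives the bound $CM^*/t^k$. This suffices for $t\le s:=(KM^*)^{1/k}$. Note that $s\ge2(1+\ell)$.

We claim that $\|f_s^G\|_2\le5e\eps$. Let $h\in\Hs$ with $\|h\|_2=1$, and put $F=\Ss_{1,s}h(Z_1)$ and $\theta=c_*s^{-k}=1/(129M^*)$. For $\lambda>0$, take $G'=G\cap\{F>\lambda\}$, if this event has positive probability. Apply \eqref{eq:H} first with $\eta=\eta'$ and then with $\eta=\pi$:
\[
\ln\lambda\le\frac y2+\theta(y+1+2M)\le\frac{3y}4+1,\qquad
\ln\lambda\le8\theta\bigl(M+J_0(1+y)^2\bigr).
\]
The first inequality says that $\PP(G')\le(e/\lambda)^{4/3}$. If $\lambda=e$ and $\PP(G')\ge\eps^4$, the second would give $1\le128\,\theta M^*<1$. Hence $\PP(G\cap\{F>e\})<\eps^4$, and
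\[
\E[F;G]\le e\eps+\int_0^\infty\min\{\eps^4,(e/\lambda)^{4/3}\}\dd\lambda=5e\eps .
\]
The claim follows by duality. For $t\ge s$, Proposition \ref{prop:L2} and $\KL\le\chi^2$ now give the bound $C(s/t)^r=C(KM^*/t^k)^{n/2}$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $G=\{J\le J_0\}$ and $s=(KJ_0)^{1/k}$. Then $\|f_s^G-\PP(G)\|_2^2\le10\,\mathcal E/J_0$.
\end{lemma}

\begin{proof}
We may assume $\PP(G)>0$. Let $h$ and $F$ be as above, and put $\vartheta=4c_*s^{-k}\le1/J_0$. Define $\dd\QQ=F\mathbf 1_G\dd\PP/\E[F;G]$, and let $\nu$ and $\eta$ be the laws of $Z_1$ and $Y$ under $\QQ$. Then
\[
\KL(\eta\|\pi)\le\KL(\QQ\|\PP),\qquad \KL(\nu\|\Pi)\le\KL(\QQ\|\PP)+\E_\QQ\ln f .
\]
By \eqref{eq:H} and the variational formula,
\begin{align*}
\ln\E[F;G]=\E_\QQ\ln F-\KL(\QQ\|\PP)
&\le\tfrac14\bigl(\vartheta\,\E_\QQ[\Delta^2+\ln f]-\KL(\QQ\|\PP)\bigr)\\
&\le\tfrac14\ln\E[e^{\vartheta\Delta^2}f^\vartheta;G].
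\end{align*}
On $G$ we have $\vartheta\Delta^2\le1$ and $f^\vartheta\le e^2$, so $e^{\vartheta\Delta^2}f^\vartheta\le f^\vartheta+2e^2\vartheta\Delta^2$. Moreover,
\[
x^{1+\vartheta}\,\mathbf 1_{x^\vartheta\le e^2}\le x+\vartheta(x-1)+2e^2\vartheta\,\Phi(x),\qquad x\ge0 .
\]
Indeed, the two sides agree to first order at $x=1$, their second derivatives are ordered where $x^\vartheta\le e^2$, and the right-hand side is positive for $x\ge1$. Integrating against $\Pi$ gives $\E[f^\vartheta;G]\le1+2e^2\vartheta\KL(\mu_1\|\Pi)$. By duality, $\|f_s^G\|_2^4\le1+2e^2\mathcal E/J_0$. Markov's inequality gives $\PP(G)^2\ge1-2\mathcal E/J_0$. Hence $\|f_s^G\|_2^2-\PP(G)^2\le(e^2+2)\mathcal E/J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $rm/n=km/2$, and that \eqref{eq:cubic} is the case $r=m=3$ of \eqref{eq:general}. Let $G_0=\{J\le J_0\}$ and $G_j=\{2^{j-1}J_0<J\le2^jJ_0\}$ for $j\ge1$. Put $\eps_j=\PP(G_j)$ and $M_j^*=2^jJ_0+J_0\ln^2(e/\eps_j)$, omitting null events. By convexity,
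\begin{equation}\label{eq:sum}
\KL(\mu_t\|\Pi)\le\sum_{j\ge0}\eps_j\KL(\Law(Z_t\mid G_j)\|\Pi).
\end{equation}
By Lemma \ref{lem:far}, the $j$-th term is at most $C\eps_j(M_j^*/t^k)^{m/2}$. If $m<n$, it is also $o(t^{-km/2})$. By \eqref{eq:J} and Markov's inequality, $\sum_j\eps_j(M_j^*)^{m/2}$ is finite. Dominated convergence proves the last assertion of the theorem.

If $m=2$, or if $t^k\le KJ_0$, then \eqref{eq:general} follows from \eqref{eq:KL2}. So let $m>2$ and $t^k\ge KJ_0$. For $j\ge1$, Markov's inequality gives
\[
\eps_j\ln^m(e/\eps_j)\le C\eps_j^{2/m}\le C2^{-j}\D_m^2/J_0 .
\]
Since $2^jJ_0\le2J$ on $G_j$, it follows that
\[
\sum_{j\ge1}\eps_j(M_j^*)^{m/2}\le C\bigl(\D_m^m+J_0^{m/2-1}\D_m^2\bigr).
\]
It remains to bound the term $j=0$ in \eqref{eq:sum} by $C(\mathcal E/J_0)(J_0/t^k)^{m/2}$. If $\eps_0\ge1/2$, that term is at most $2\|f_t^{G_0}-\eps_0\|_2^2$, and we use Lemma \ref{lem:near} and Proposition \ref{prop:L2}. If $\eps_0<1/2$, then $\mathcal E/J_0\ge1/2$, and we use Lemma \ref{lem:far} with $\eps_0(M_0^*)^{m/2}\le CJ_0^{m/2}$. Adding the two contributions gives \eqref{eq:general}.
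\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BN}]
Let $\widehat\rho$ be the Lebesgue density of $\mu_\tau$. Assumption 1 of \cite{BN} implies that $\mu_\tau$ has all moments, that $\widehat\rho\in W^{1,1}(\R^{2d})$, and that $\E|\nabla V(Q_\tau)|^2<\infty$. By the Sobolev embedding, $\widehat\rho\in L^{2d/(2d-1)}$, so $(\ln\widehat\rho(Z_\tau))_+$ has all moments. By convexity, $V(q)\le V(0)+|q||\nabla V(q)|$, so H\"older's inequality gives $\E V(Q_\tau)_+^{3/2}<\infty$. Since $\ln f=\ln\widehat\rho+V+|p|^2/2+\mathrm{const}$, all three terms of $\D_3$ are finite.
\end{proof}

\section{Optimal friction for log-concave sampling}\label{sec:optimal}

\subsection{A restarted schedule}

A \emph{stage} with parameter $\tau$ runs the friction $3/t$ on an internal clock $t\in[\tau,K\tau]$. Here $K\ge2$ is a large universal constant, unrelated to the one above.

\begin{lemma}\label{lem:stage}
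Let $\Lambda\ge4$ and $\tau=\ell\sqrt\Lambda$. Suppose that $g\ge0$, $\|g\|_1\le1$ and $\|g\|_3\le e^\Lambda$. Then $\Ss^*_{\tau,K\tau}g=g'+\phi$, where $g'\ge0$, $\|g'\|_1\le1$, $\|g'\|_3\le e^{\Lambda/2}$ and $\|\phi\|_2\le e^{-\Lambda/2}$.
\end{lemma}

\begin{proof}
Let $g_0=g\mathbf 1_{g\le e^{4\Lambda}}$. Then $\|g-g_0\|_2^2\le e^{-4\Lambda}\|g\|_3^3\le e^{-\Lambda}$, so it suffices to bound $g'=\Ss^*_{\tau,K\tau}g_0$. Let $h\in\Hs$ with $\|h\|_{3/2}=1$, and put $F=\Ss_{\tau,K\tau}h$ and $A=\{F>e^{\Lambda/4}\}$.

Suppose that $\Pi(A)=e^{-y}$ with $y\le12\Lambda$. Apply Proposition \ref{prop:harnack} with $\beta=3/2$, $\nu=\Pi(\cdot\mid A)$ and $\eta=\pi$. By Lemma \ref{lem:transport},
\[
\Lambda/4\le CK^{-2}\bigl(y+\ell^2(1+y)^2/\tau^2\bigr)\le C'K^{-2}\Lambda ,
\]
which is false for large $K$. So $\Pi(A)\le e^{-12\Lambda}$, and H\"older's inequality gives
\[
\int g_0F\dd\Pi\le e^{\Lambda/4}+e^{4\Lambda}\|F\|_{3/2}\,\Pi(A)^{1/3}\le e^{\Lambda/4}+1\le e^{\Lambda/2}.
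\]
Duality completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:opt}]
Use $\gamma_t=3/t$ until time $\sqrt{\ell R}$. By \eqref{eq:cold1}, this gives the upper bound in \eqref{eq:opt1}. It also shows that, at time $\sqrt{\ell R}$, the density has $L^3$ norm at most $e^{\Lambda_0}$, where $\Lambda_0=8R/\ell$.

Next, run stages with parameters $\ell\sqrt{\Lambda_j}$, where $\Lambda_j=2^{-j}\Lambda_0$, for as long as $\Lambda_j\ge4$. Their total duration is at most $C\sqrt{\ell R}$. Apply Lemma \ref{lem:stage} at each stage, and carry the remainders $\phi$ along by $L^2$ contraction. After these stages, the density has $L^2$ norm at most $e^4+\sum_{\Lambda_j\ge4}e^{-\Lambda_j/2}\le C$.

From then on, repeat the stage with parameter $\ell$. For large $K$, Proposition \ref{prop:L2} shows that each repetition halves $\chi^2(\mu_t\|\Pi)$. Since $\sqrt{\ell R}\ge\ell$, the upper bound in \eqref{eq:opt2} follows.
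\end{proof}

\subsection{Lower bounds}

All examples are one-dimensional, and potentials are given up to additive constants. We repeatedly use the following consequence of the variational formula:
\begin{equation}\label{eq:mean}
\KL\bigl(\rho_t\,\|\,\mathcal N(0,\omega^{-2})\bigr)\ge\tfrac12\omega^2(\E Q_t)^2 .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:opt}]
Fix any schedule, and let $x=R/2$.

For \eqref{eq:opt1}, take $V(q)=\sqrt{1+q^2/b^2}$ with $b=2t^2/R$. The Poincar\'e constant and the variance of $\pi$ are at most $Cb^2$, so this target is admissible when $t\le c\sqrt{\ell R}$. As $|V'|\le1/b$, equation \eqref{eq:cold} gives $\E Q_t\ge R/2-t^2/(2b)=R/4$. The test function $q/(2b)$ in the variational formula yields $\KL(\rho_t\|\pi)\ge R^2/(16t^2)-C$. Since $R^2/t^2\ge c^{-2}$, the lower bound follows for small $c$.

For \eqref{eq:opt2}, take $V(q)=\omega^2q^2/2$ with $\omega\ge\omega_0=2/\ell$. These targets are admissible. We have $\E Q_t=x\,\varphi_t(\omega^2)$, where
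\[
\varphi_t(z)=1-z\int_0^t\!\!\int_0^se^{-\Gamma_{u,s}}\varphi_u(z)\dd u\dd s .
\]
By iteration, $\varphi_t$ is entire and $|\varphi_t(z)|\le\cosh(t\sqrt{|z|})$. Thus $\Psi(z)=\varphi_t(z^2+\omega_0^2)$ has exponential type at most $t$, and $\Psi(\mathrm i\omega_0)=1$. The Phragm\'en--Lindel\"of inequality \cite[Theorem 6.2.4]{Boas} states that $|\Psi(\mathrm i\omega_0)|\le e^{\omega_0t}\sup_\R|\Psi|$. So $|\varphi_t(\omega^2)|\ge\frac12e^{-\omega_0t}$ for some $\omega\ge\omega_0$. By \eqref{eq:mean}, $\mathfrak E(t)\ge\frac18e^{-4t/\ell}$ for every $t>0$. This proves \eqref{eq:opt2}. Together with \eqref{eq:opt1}, it also gives the lower bound on the minimax time.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:cold}]
Every non-zero solution of Bessel's equation in the form $\varphi''+\frac ru\varphi'+\varphi=0$ has isolated zeros, and satisfies
\begin{equation}\label{eq:bessel}
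\varphi(u)=u^{-r/2}\bigl(A\cos(u-u_*)+o(1)\bigr),\qquad A\ne0,
\end{equation}
as $u\to\infty$. For $V(q)=\omega^2q^2/2$ we have $\E Q_t=x\varphi(\omega t)$, where $\varphi$ is the solution with $\varphi(0)=1$. Put $u_0=2\max\{1,t/R\}$. By \eqref{eq:bessel} and compactness, there is $u\in[u_0,2u_0]$ with $|\varphi(u)|\ge cu_0^{-r/2}$. Take $\omega=u/t\ge2/R$ and $x^2=R^2-\omega^{-2}\ge\frac34R^2$. Then \eqref{eq:mean} gives $\KL(\rho_t\|\pi)\ge cu_0^{2-r}R^2/t^2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Part (i) follows from \eqref{eq:mean} and \eqref{eq:bessel}, applied to $\varphi(t)=\E Q_t$.

For (ii), fix $\sigma\in(m,m')$ and $\eps>0$ with $\sigma(1+\eps)<m'$. Let $\varsigma$ have density proportional to $(1+y^2)^{-(\sigma+1)/2}$, and take $\mu_1=\varsigma\otimes\mathcal N(0,1)$ or $\mu_1=\pi\otimes\varsigma$. Then $\ln f\le|q|+C$ or $\ln f\le p^2/2+C$, respectively, which gives the stated finiteness properties.

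Put $X_t=Q_t+\frac t2P_t$ and $\mathcal V_t=\frac{t^2}4\sqrt{1+Q_t^2}+\frac12X_t^2$. It\^o's formula gives
\[
\dd\mathcal V_t=\Bigl(\frac t{2\sqrt{1+Q_t^2}}+\frac{3t}4\Bigr)\dd t+\dd M_t,\qquad \dd\langle M\rangle_t\le3t\,\mathcal V_t\dd t,\qquad M_1=0 .
\]
Conditionally on $Z_1$, we thus have $\mathcal V_t\ge\mathcal V_1+M_t$ and $\E M_t^2\le\frac32t^2(\mathcal V_1+t^2)$.

Let $t$ be large and $|X_1|\ge t^{1+\eps}$. By Chebyshev's inequality, $\mathcal V_t\ge\mathcal V_1/2\ge t^{2+2\eps}/4$ with conditional probability at least $1/2$. This forces $|Q_t|\ge t^\eps/10$ or $|P_t|\ge t^\eps$. The increment $Q_{t+1}-Q_t$ is the sum of $P_t\int_t^{t+1}(t/u)^3\dd u$, a term bounded by $1$, and a centred Gaussian independent of the past. So if $|P_t|\ge t^\eps$, then $|Q_{t+1}-Q_t|\ge t^\eps/2$ with conditional probability at least $1/2$. Hence, for $s=t$ or $s=t+1$,
\[
a:=\PP(|Q_s|\ge t^\eps/10)\ge\tfrac18\PP(|X_1|\ge t^{1+\eps})\ge c\,t^{-\sigma(1+\eps)} .
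\]
On the other hand, $b:=\pi(|q|\ge t^\eps/10)\le Ce^{-t^\eps/10}$. Therefore $\KL(\rho_s\|\pi)\ge a\ln(a/b)-a\ge a$ for large $t$.
\end{proof}

\section{Appendix}

\subsection{Auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
The potential $V^\eps$ of $\pi^\eps$ is convex by Pr\'ekopa's theorem, and Poincar\'e constants are subadditive under convolution. Up to constant terms and powers of $\eps$, the derivatives of $V^\eps$ of order at least two are cumulants of the measure proportional to $e^{-|q-y|^2/(2\eps)}\pi(\dd y)$. This measure is $\eps^{-1}$-strongly log-concave, so its cumulants of order at least two are bounded uniformly in $q$.

We have $V^\eps\to V$ pointwise, and so $\nabla V^\eps\to\nabla V$ locally uniformly \cite[Theorem 25.7]{Rock}. Stop both processes when $|Q|$ reaches $M$. By Girsanov's theorem and Pinsker's inequality, the total variation distance between the stopped laws is at most a constant times $\sup_{|q|\le M}|\nabla V^\eps-\nabla V|$. The probability that the process for $V$ is stopped before time $t$ tends to zero as $M\to\infty$, because there is no explosion. For $s>0$ this is locally uniform in the starting point, by the drift bound on $V(Q)+|P|^2/2$. Let $\eps\to0$ and then $M\to\infty$.
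\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Let $\eta_u$ be the overdamped Langevin flow started at $\eta$. It is the Wasserstein gradient flow of $\KL(\cdot\|\pi)$, and its energy identity \cite[Section 11.2]{AGS} gives $\Wa_2^2(\eta_u,\eta_{u+L})\le L\KL(\eta_u\|\pi)$. We have $\KL(\eta\|\pi)\le y$, and $\KL(\eta_u\|\pi)\le\chi^2(\eta_u\|\pi)\le e^{y-2u/\ell^2}$ by the Poincar\'e inequality. With $L=\ell^2(1+y)$, the triangle inequality gives
\[
\Wa_2(\eta,\pi)\le\sqrt L\Bigl(\sqrt y+\sum_{j\ge1}e^{y/2-j(1+y)}\Bigr)\le\sqrt L\,(\sqrt y+1)\le2\ell(1+y).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:comparison}}\label{app:comparison}

We follow the arguments of \cite{Lu,LL2}. Write $\varrho$ for the density of $\nu_t^Q$. Let $v$ and $\Sigma$ be the conditional mean and covariance of $p$ given $q$ under $\nu_t$, and let $\bar u$ be the conditional mean of $u$. By Gaussian integration by parts, $v$ is also the conditional mean of $\zeta$. Since Gaussians maximise entropy, and by the Gaussian log-Sobolev inequality,
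\begin{equation}\label{eq:gauss}
\int\bigl(|v|^2+\Tr\Sigma-d-\ln\det\Sigma\bigr)\varrho\le2(H_t-U_t)\le\int|\zeta|^2\dd\nu_t .
\end{equation}
Taking moments in \eqref{eq:controlled} gives $\partial_t\varrho+\dv(\varrho v)=0$ and
\begin{equation}\label{eq:acc}
\mathbf a:=\partial_tv+(v\cdot\nabla)v=-\varrho^{-1}\dv(\varrho\Sigma)-\nabla V-\gamma v+2\gamma\bar u .
\end{equation}
The functions $g_t$ lie in $\Hs$, with bounds that are uniform in $t$. Hence $v$, $\Sigma$ and $\ln(\varrho/\pi)$ are bounded with bounded derivatives in $q$, and $\mathbf a$ is continuous with at most linear growth. The flow $\dot X_t=v_t(X_t)$ with $X_\tau\sim\nu^Q$ therefore satisfies $X_t\sim\nu_t^Q$, and it is a $C^2$ curve of square-integrable random variables.

We have $D_s\le\frac12\E|X_s-B_t(X_t)|^2$, with equality at $s=t$. It follows that $D$ is Lipschitz, and that $\dot D=\int v\cdot\xi\,\varrho$ wherever $D$ is differentiable. With \eqref{eq:gauss} and the Cauchy--Schwarz inequality, this proves the first two assertions. The same comparison gives
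\[
D_{t+s}+D_{t-s}-2D_t\le s^2\int(|v|^2+\mathbf a\cdot\xi)\varrho+o(s^2),
\]
uniformly in $t$. Hence $\ddot D\le\int(|v|^2+\mathbf a\cdot\xi)\varrho$ in the sense of distributions.

The distributional derivative of $B_t$ is a positive semidefinite matrix-valued measure. Its absolutely continuous part is the Alexandrov derivative $\nabla B_t$. Integrating by parts with a cutoff, dropping the singular part and using Fatou's lemma, we get
\[
-\int\dv(\varrho\Sigma)\cdot\xi\le\int(\Tr\Sigma-\Sigma:\nabla B_t)\varrho .
\]
Convexity of $V$ and the change-of-variables formula for the entropy \cite[Theorem 4.4]{McC} give
\[
-\int\nabla V\cdot\xi\,\varrho\le\int V\dd\eta-\int V\varrho=E-U_t+\int\ln\det(\nabla B_t)\,\varrho .
\]
Applying $\ln z\le z-1$ to the eigenvalues of $\Sigma^{1/2}\nabla B_t\,\Sigma^{1/2}$ shows that $\ln\det\nabla B_t-\Sigma:\nabla B_t\le-d-\ln\det\Sigma$. Inserting these bounds and \eqref{eq:acc}, and using the first inequality in \eqref{eq:gauss}, we arrive at
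\[
\ddot D+\gamma\dot D\le2(H_t-U_t)+E-U_t+2\gamma\int u\cdot\xi\dd\nu_t .
\]
Add $H_t-E$ to both sides and use the second inequality in \eqref{eq:gauss}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17, 2024.
\bibitem{ACZ} J. M. Altschuler, S. Chewi and M. S. Zhang. Shifted composition IV. arXiv:2506.23062, 2025.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{ACR} H. Attouch, Z. Chbani and H. Riahi. Rate of convergence of the Nesterov accelerated gradient method in the subcritical case $\alpha\le3$. \emph{ESAIM Control Optim. Calc. Var.} 25, 2019.
\bibitem{ADR} J.-F. Aujol, C. Dossal and A. Rondepierre. Optimal convergence rates for Nesterov acceleration. \emph{SIAM J. Optim.} 29, 2019.
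\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{Bob} S. G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27, 1999.
\bibitem{BN} A. Borkowski and N. N\"usken. The Fenchel game of underdamped Langevin dynamics: insights into accelerated convergence. arXiv:2609.07812, 2026.
\bibitem{CLW} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{FLL} Z. Fan, B. Li and J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068, 2026.
\bibitem{HHS} F. H\'erau, M. Hitrik and J. Sj\"ostrand. Tunnel effect and symmetries for Kramers--Fokker--Planck type operators. \emph{J. Inst. Math. Jussieu} 10, 2011.
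\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.
\bibitem{LL1} B. Li and J. Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083, 2026.
\bibitem{LL2} B. Li and J. Lu. Space-time HWI inequalities and the Wasserstein current for kinetic equations. arXiv:2611.04831, 2026.
\bibitem{Lu} J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933, 2026.
\bibitem{LuLuo} J. Lu and Y. Luo. R\'enyi mixing bounds for kinetic samplers via $L^2$ hypocoercivity. arXiv:2611.03921, 2026.
\bibitem{McC} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.
\bibitem{MSWW} S. Mitra, V. Srinivasan, X. Wang and A. Wibisono. Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902, 2026.
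\bibitem{Mon} P. Monmarch\'e. Nesterov acceleration for the Wasserstein minimization of displacement-convex free energies. arXiv:2605.13186, 2026.
\bibitem{OC} B. O'Donoghue and E. Cand\`es. Adaptive restart for accelerated gradient schemes. \emph{Found. Comput. Math.} 15, 2015.
\bibitem{Rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{SBC} W. Su, S. Boyd and E. J. Cand\`es. A differential equation for modeling Nesterov's accelerated gradient method: theory and insights. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{Wang} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.
\end{thebibliography}

\end{document}
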